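\documentclass[10pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amssymb,amsmath,amsthm,mathrsfs,enumitem,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Sub}{Sub}
\DeclareMathOperator{\Lat}{Lat}
\DeclareMathOperator{\ext}{ext}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\N}{\mathbb N}
\newcommand{\K}{\mathbb K}
\newcommand{\CA}{C_0(K_{\mathcal A})}
\newcommand{\cat}{{}^\frown}

\subjclass[2020]{47L20, 46H10, 46E15, 47A15 (primary); 06B15, 46B26, 54D80 (secondary).}

\begin{document}

\title[Prescribed lattices of closed operator ideals]{$C(K)$-spaces with prescribed lattices of closed operator ideals}
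\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the lattices which occur as intervals of closed ideals in separable Banach algebras: they are the lattices of closed subalgebras of separable metric algebras. For every such lattice $L$ we construct, in ZFC, a $C(K)$-space whose non-trivial closed operator ideals are exactly the compact operators and, above them, a copy of $L$. The main step is a characterisation of the invariant subspace lattices of sets of operators on separable Banach spaces, all of which turn out to occur on $c_0$.
\end{abstract}

\maketitle

\section{Introduction and main results}

The classification of the closed ideals of the algebra $\mathscr B(X)$ of operators on a Banach space $X$ began with Calkin's theorem for $\ell_2$ \cite{calkin} and its extension to $c_0$ and $\ell_p$ by Gohberg, Markus and Feldman \cite{gmf}. Complete classifications are still uncommon, and this raises the inverse question: which lattices can occur?

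The methods of Argyros and Haydon \cite{ah} have supplied many examples. Tarbard \cite{tarbard} obtained finite chains, Kania and Laustsen \cite{kanialaustsen} obtained a finite lattice which is not a chain, and Motakis \cite{motakis} realised $C(\Omega)$ as a Calkin algebra for every compact metric space $\Omega$. Recently, Liu and Shen \cite{liushen1,liushen2} realised all finite-dimensional unital algebras, their bounded inverse limits along metric quotient maps, and certain triangular algebras. One of their spaces has an interval of closed ideals isomorphic to the lattice of closed subspaces of $\ell_\infty$. \\

For spaces of continuous functions, the most flexible examples come from the Mr\'owka space $K_{\mathcal A}$ of an almost disjoint family $\mathcal A$. Write $\mathscr K$ for the compact operators and $\mathscr X$ for the operators with separable range. Koszmider and Laustsen \cite{kl} constructed in ZFC a family for which $\mathscr X(\CA)$ has codimension one in $\mathscr B(\CA)$. In that case $\mathscr K$ and $\mathscr X$ are the only non-trivial closed ideals \cite{kk}. Acuaviva \cite{acuaviva} realised incidence algebras, matrix algebras, $\mathscr B(c_0)$ and their countable products as quotients by $\mathscr X$, and so found the first fully classified $C(K)$ examples whose ideals do not form a chain. He asked whether every positive integer is the number of non-trivial closed ideals of some $\mathscr B(\CA)$, and conjectured that it is \cite[Question 1.11]{acuaviva}.

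In all of these results one realises an algebra of a particular kind and then reads off its ideals. In this paper we start from the lattice. The relevant class of lattices is described by the following notion, a variant of the metric structures of \cite{bbhu}.

\begin{definition}
A \emph{separable metric algebra} is a complete separable metric space $G$ with a countable family of operations $f\colon G^l\to G$, $l\geq0$, each of which is uniformly continuous on some neighbourhood of every point. We denote by $\Sub(G)$ the lattice of closed subsets of $G$ which are stable under all the operations.
\end{definition}

No linear structure is assumed, and the operations need not satisfy any identities. Our main result is the following.

\begin{theorem}\label{th:main}
For a lattice $L$ with at least two elements, the following are equivalent.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $L\cong\Sub(G)$ for a separable metric algebra $G$.
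\item $L$ is isomorphic to an interval in the lattice of closed ideals of a separable Banach algebra.
\item There is an almost disjoint family $\mathcal A$ on $\N$ such that, for $X=\CA$, the algebra $\mathscr B(X)/\mathscr X(X)$ is separable, $\mathscr B(X)$ has a unique maximal ideal $\mathscr M$, and the full lattice of closed ideals of $\mathscr B(X)$ is
\begin{equation*}
\{0\}\subsetneq\mathscr K(X)\subsetneq\underbrace{\mathscr X(X)\subseteq\cdots\subseteq\mathscr M}_{\cong\,L}\subsetneq\mathscr B(X).
\end{equation*}
\end{enumerate}
\end{theorem}

Thus the ideal structure of \emph{every} separable Banach algebra is reproduced by the operators on a scattered $C(K)$-space, with exactly three additional ideals. Many lattices with no apparent relation to ideals are reproduced as well.

\begin{corollary}\label{cor:examples}
Provided that it has at least two elements, the lattice $L$ in Theorem~\ref{th:main}\textup{(c)} can be any of the following:
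\begin{enumerate}[label=\textup{(\roman*)}]
\item a finite lattice, modular or not, or more generally an algebraic lattice with countably many compact elements;
\item a compact subset of $\mathbb R$ with its usual order, such as $[0,1]$;
\item the lattice of closed subsets of a Polish space;
\item the lattice of closed subgroups of a second countable locally compact group;
\item the lattice of closed ideals, of closed left ideals, or of closed subalgebras of a separable Banach algebra.
\end{enumerate}
\end{corollary}

The special case of finite chains confirms Acuaviva's conjecture; see Corollary~\ref{cor:count}.

The main step towards Theorem~\ref{th:main} concerns invariant subspaces. For a set $\mathcal T$ of operators on a Banach space, let $\Lat\mathcal T$ be the lattice of closed subspaces invariant under every member of $\mathcal T$. It is a classical problem to decide which abstract lattices are invariant subspace lattices; see \cite[Chapter 4]{rr} for single operators on Hilbert space. We solve it for sets of operators on separable Banach spaces.

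\begin{theorem}\label{th:lat}
For a lattice $L$ with at least two elements, the following are equivalent.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $L\cong\Sub(G)$ for a separable metric algebra $G$.
\item $L\cong\Lat\mathcal T$ for a set $\mathcal T$ of operators on a separable Banach space.
\item $L\cong\Lat\{D,W\}$ for two operators $D,W$ on $c_0$.
\end{enumerate}
\end{theorem}

The theorems of Birkhoff--Frink \cite{bf} and Gr\"atzer--Schmidt \cite{gs} show that subalgebra lattices and congruence lattices of abstract algebras form the same class. Our results may be regarded as linear, metric counterparts. Completeness is essential to them, since lattices of submodules are always modular.

The difficulty is to exclude unwanted invariant subspaces, which requires control of every vector in a completion. We use operators which are very close to having rank one, in the spirit of Read's constructions \cite{read}. To pass from invariant subspaces to ideals we adapt the inductive limits of Goodearl \cite{goodearl}. The construction of $\mathcal A$ follows the strategy of Koszmider and Laustsen \cite{kl}, in which unwanted matrices are rejected one at a time with the help of a perfect set dichotomy.

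\section{Organisation and notation}

The scalar field $\K$ is $\mathbb R$ or $\mathbb C$. Operators are bounded and linear, and ideals are two-sided. An operator on $c_0(I)$ is identified with its matrix, so that its norm is the supremum of the $\ell_1$-norms of the rows. We call it \emph{real} if its matrix is real. For a countably infinite set $A$, the notation $\lim_{s\in A}$ means the limit along the cofinite subsets of $A$.

A family $\mathcal A$ of infinite subsets of a countably infinite set $S$ is \emph{almost disjoint} if distinct members have finite intersection. The space $K_{\mathcal A}$ is obtained from the discrete space $S$ by adding, for each $A\in\mathcal A$, a point which compactifies $A$. Restriction to $S$ identifies $\CA$ with the closed span in $\ell_\infty(S)$ of $c_0(S)$ and the indicators $1_A$, $A\in\mathcal A$, and then $\CA/c_0(S)=c_0(\mathcal A)$. The space $\CA$ is isomorphic to $C(K)$, where $K$ is the one-point compactification of $K_{\mathcal A}$. We shall use the following fact.

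\begin{proposition}[{\cite[Proposition 1.3]{acuaviva}}]\label{prop:bottom}
Let $X=\CA$, with $\mathcal A$ uncountable. The closed ideals of $\mathscr B(X)$ are $\{0\}$, $\mathscr K(X)$ and the preimages of the closed ideals of $\mathscr B(X)/\mathscr X(X)$. These preimages contain $\mathscr K(X)$ strictly.
\end{proposition}

In Section~\ref{sec:prelim} we encode $\Sub(G)$ by countably many finite rules. Section~\ref{sec:lat} turns the rules into operators on $c_0$ and proves Theorem~\ref{th:lat}. In Section~\ref{sec:quotient} we build an algebra whose proper closed ideals correspond to the invariant subspaces, and we realise it as a quotient of some $\mathscr B(\CA)$. Theorem~\ref{th:main} is proved in Section~\ref{sec:main}, and Section~\ref{sec:applications} contains the applications.

\section{Preliminary results}\label{sec:prelim}

Fix a separable metric algebra $(G,d)$. Its \emph{terms} are the maps obtained by composing operations and coordinate projections. Powers of $G$ carry the maximum metric.

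\begin{lemma}\label{lmm:lipschitz}
There is a uniformly equivalent metric on $G$ for which all terms are locally Lipschitz.
\end{lemma}

\begin{proof}
We may suppose that $d\leq1$. Choose countably many pairs $(f_k,U_k)$ such that the operation $f_k$ is uniformly continuous on the open set $U_k$, and such that the sets paired with any given operation cover its domain. Choose $1=t_0>t_1>\cdots>0$ with $t_{j+1}\leq t_j/4$ so that
\begin{equation*}
k\leq j,\quad x,y\in U_k,\quad d(x,y)\leq t_{j+1}\quad\Longrightarrow\quad d(f_k(x),f_k(y))\leq t_j.
\end{equation*}
Let $\varphi(0)=0$ and $\varphi(t_j)=2^{-j}$, with $\varphi$ affine in between. Then $\varphi$ is increasing and concave, so $\varphi\circ d$ is a metric uniformly equivalent to $d$. If $x,y\in U_k$ and $t_{j+2}<d(x,y)\leq t_{j+1}$ with $j\geq k$, then $\varphi(d(f_k(x),f_k(y)))\leq2^{-j}\leq4\varphi(d(x,y))$. Hence the operations, and therefore the terms, are locally Lipschitz.
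\end{proof}

From now on $d$ is such a metric. Let $G_0$ be the least member of $\Sub(G)$, which may be empty, and assume that $G_0\neq G$.

Fix a countable dense subset of $G$. A \emph{symbol} is a pair $a=(c_a,\rho_a)$, where $c_a$ lies in this subset and $\rho_a>0$ is rational, such that the open ball $B(a)=\{g:d(g,c_a)<\rho_a\}$ misses $G_0$. Thus symbols are formal balls in the sense of \cite{eh}. Let $\Sigma$ be the set of symbols, and put $\overline B(a)=\{g:d(g,c_a)\leq\rho_a\}$ and $a'=(c_a,\rho_a/2)$.

\begin{definition}
Let $a\in\Sigma$, and let $F\subseteq\Sigma$ be finite and non-empty. We write $a\vdash F$ if there is a term $f\colon G^F\to G$ which maps $\prod_{b\in F}\overline B(b)$ into $B(a)$ and satisfies, on this product,
\begin{equation*}
\frac{d(f(x),f(y))}{\rho_a}\leq\frac12\max_{b\in F}\frac{d(x_b,y_b)}{\rho_b}.
\end{equation*}
\end{definition}

We record three properties. The first is witnessed by the identity term, the second is immediate, and the third follows by substituting terms.
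\begin{enumerate}[label=(R\arabic*)]
\item\label{R1} We have $a\vdash\{a'\}$. If $g\in B(a)$, then $a\vdash\{b\}$ for some $b$ with $g\in B(b)$ and $\rho_b\leq\rho_a/2$.
\item\label{R2} If $a\vdash F$ and $r\in\Sub(G)$ meets $B(b)$ for every $b\in F$, then $r$ meets $B(a)$.
\item\label{R3} Let $a\vdash F$, and let $F'\subseteq\Sigma$ be finite. If each $b\in F$ either belongs to $F'$ or satisfies $b\vdash F_b$ for some $F_b\subseteq F'$, then $a\vdash F'$.
\end{enumerate}

Call $H\subseteq\Sigma$ \emph{self-supporting} if every $a\in H$ satisfies $a\vdash F$ for some $F\subseteq H$. The next lemma is where completeness of $G$ is used.

\begin{lemma}\label{lmm:support}
Let $H$ be self-supporting. There is a least $r(H)\in\Sub(G)$ which meets $B(a)$ for all $a\in H$. Moreover, if $a\in\Sigma$ and $B(a)$ meets $r(H)$, then $a\vdash F$ for some $F\subseteq H$.
\end{lemma}

\begin{proof}
For $a\in H$ fix $F_a\subseteq H$ and a term $f_a$ witnessing $a\vdash F_a$. Put $f^1_a=f_a$, and obtain $f_a^{m+1}$ from $f_a^m$ by substituting $f_b$ for each variable $x_b$. The variables of $f_a^m$ are indexed by a finite set $F_a^m\subseteq H$, and on $\prod_{b\in F^m_a}\overline B(b)$ we have
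\begin{equation}\label{eq:contraction}
d(f_a^m(x),f_a^m(y))\leq2^{-m}\rho_a\max_b d(x_b,y_b)/\rho_b.
\end{equation}
The images $Y_a^m$ of these products are non-empty, decrease with $m$ and have diameter at most $2^{1-m}\rho_a$. They therefore converge to a point $g_a\in\overline B(a)$. Since $f_a^{m+1}=f_a((f_b^m)_{b\in F_a})$, we have $g_a=f_a((g_b)_{b\in F_a})\in B(a)$.

Let $r(H)$ be the closed subalgebra generated by the points $g_a$. It meets all the required balls. Any other closed subalgebra with this property meets every $Y_a^m$, and so contains every $g_a$.

Suppose that $a\in\Sigma$ and that $B(a)$ meets $r(H)$. Then $f(g_{a_1},\dots,g_{a_l})\in B(a)$ for a term $f$ and some $a_i\in H$. Here $l\geq1$, because $B(a)$ misses $G_0$. On a neighbourhood of $(g_{a_1},\dots,g_{a_l})$ the term $f$ is Lipschitz and takes values in $B(a)$. By \eqref{eq:contraction}, for large $m$ the term $f(f^m_{a_1},\dots,f^m_{a_l})$ witnesses $a\vdash\bigcup_iF^m_{a_i}$.
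\end{proof}

\section{Proof of Theorem \ref{th:lat}}\label{sec:lat}

We keep the notation of Section~\ref{sec:prelim} and prove the following more precise statement. Its second part will be needed in Section~\ref{sec:quotient}.

\begin{proposition}\label{prop:lat}
There is a countable set $\mathcal T$ of real operators on $E=c_0$ such that $\Lat\mathcal T\cong\Sub(G)$. Moreover, for every $V\in\Lat\mathcal T$ there are finite-rank operators $Q_n\colon E\to V$ with $Q_nz\to z$ for all $z\in V$.
\end{proposition}

A vector of $E$ will describe a signed mass which moves through a tree as time passes. Mass at a node with symbol $a$ may wait there, or it may use a rule $a\vdash F$, in which case it reappears in almost equal amounts at one new node for \emph{each} member of $F$. No mass may wait for ever. The symbols visited by a vector therefore form a self-supporting set, and so determine a closed subalgebra.

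\subsection{The space}

Choose non-empty finite sets $\Sigma_1\subseteq\Sigma_2\subseteq\cdots$ with union $\Sigma$ such that $a'\in\Sigma_{n+1}$ whenever $a\in\Sigma_n$. We define finite sets $\emptyset=T_0\subseteq T_1\subseteq\cdots$ of finite strings, called \emph{nodes}. Each node $t$ has a symbol $a(t)$ and a length $|t|$. The nodes in $T_n\setminus T_{n-1}$ are said to be \emph{born at time $n$}, and they are the following:
\begin{itemize}
\item for each $a\in\Sigma_n$, a \emph{root} $(n,a)$, with symbol $a$ and length $1$;
\item for each $t\in T_{n-1}$, each $F\subseteq\Sigma_n$ with $a(t)\vdash F$ and each $b\in F$, the node $t\cat(n,F,b)$, with symbol $b$ and length $|t|+1$.
\end{itemize}
The set $\{t\cat(n,F,b):b\in F\}$ is a \emph{brood} of $t$. Its \emph{leader} is the member whose symbol comes first in a fixed enumeration of $\Sigma$. By \ref{R1}, every $t\in T_{n-1}$ has a brood born at time $n$ with $F=\{a(t)'\}$; we call its only member a \emph{default node}. Every $t\in T_n$ satisfies $|t|\leq n$ and $a(t)\in\Sigma_n$.

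A \emph{flow} is a sequence $x=(x_n)_{n\geq1}$, with $x_n\in\K^{T_n}$, such that
\begin{equation}\label{eq:flow}
x_{n-1}(t)=x_n(t)+\sum_sx_n(s)\qquad(t\in T_{n-1}),
\end{equation}
where $s$ runs over the leaders of the broods of $t$ born at time $n$.

Let $1\leq\lambda_1\leq\lambda_2\leq\cdots$ be constants, to be chosen shortly. For a node $s$ born at time $m$, put $w(s)=\lambda_m^{|s|-2m-2}$. The \emph{coordinates at time $n$} of a flow $x$ are the numbers
\begin{align*}
&w(s)x_n(s), &&s\in T_{n-1};\\
&\lambda_n^{|s|-n-1}x_n(s), &&s\text{ a root or a non-default leader born at time }n;\\
&\lambda_n^{|s|}\bigl(x_n(s)-x_n(s_0)\bigr), &&s\text{ born at time }n\text{ in a brood with leader }s_0\neq s.
\end{align*}
They prescribe $x_n$ freely except at the default nodes born at time $n$, where $x_n$ is then determined by \eqref{eq:flow} and $x_{n-1}$. Hence every family of coordinates belongs to exactly one flow. Let $E$ be the space of flows whose coordinates tend to zero, normed by the supremum of the moduli of the coordinates. In these coordinates, $E$ is $c_0$.

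For $u\in\K^{T_n}$, let $\ext_nu$ be the flow $x$ with $x_n=u$ whose coordinates after time $n$ vanish. Then $\ext_nx_n\to x$ for every $x\in E$.

We choose the constants recursively, starting from $\lambda_0=\eta_0=K_0=1$. Put
\begin{equation*}
\theta_n=\frac{\eta_{n-1}}{4|T_n|},\qquad\lambda_n=\max\Bigl\{\frac{n|T_n|}{\theta_n},\ \lambda_{n-1}^{2n}\Bigr\}.
\end{equation*}
The coordinates up to time $n$ are now defined, so we can choose $K_n\geq1$ such that $\norm{\ext_nu}\leq K_n\norm u_\infty$ and $\norm{x_n}_1\leq K_n\norm x$ for all $u\in\K^{T_n}$ and $x\in E$. Finally, put $\eta_n=\min\{\theta_n,1/(nK_n)\}$. Observe that $\eta_n\leq\eta_{n-1}/4$ and $\lambda_{n+1}\geq nK_n$.

For a node $s$ born at time $n$ we write $e_s=\ext_n1_{\{s\}}$, and for a brood $\beta$ we write $e_\beta=\sum_{s\in\beta}e_s$.

\begin{definition}
A node $t\in T_n$ is \emph{heavy} for $x\in E$ at time $n$ if $|x_n(t)|>\eta_n\norm x$, and \emph{very heavy} if $|x_n(t)|>\theta_n\norm x$. It is \emph{heavy for $x$} if it is so at some time.
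\end{definition}

\begin{lemma}\label{lmm:heavy}
Suppose that $t$ is heavy for $x$ at time $n$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item At time $n+1$, either $t$ is very heavy for $x$, or all members of some brood of $t$ born at that time are.
\item Some brood of $t$ consists of nodes which are heavy for $x$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that $\norm x=1$. Let $m>n$, and suppose that every brood of $t$ born at time $m$ has a member which is not very heavy at that time. The leader $s$ of each such brood then satisfies $|x_m(s)|\leq\theta_m+1/\lambda_m\leq2\theta_m$. By \eqref{eq:flow},
\begin{equation*}
|x_{m-1}(t)-x_m(t)|\leq2|T_m|\theta_m=\eta_{m-1}/2.
\end{equation*}
For $m=n+1$ this gives $|x_{n+1}(t)|>\eta_n/2>\theta_{n+1}$, which proves (i). If (ii) failed, the estimate would hold for all $m>n$. Since the coordinates $w(t)x_m(t)$ tend to zero, we would obtain $|x_n(t)|\leq\sum_{m\geq n}\eta_m/2<\eta_n$, a contradiction.
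\end{proof}

The next lemma says that the late behaviour of a flow may be altered freely at small cost.

\begin{lemma}\label{lmm:reroute}
Let $z\in E$. For each $n$, let $T_n'\subseteq T_n$ contain all nodes which are heavy for $z$ at time $n$. For $t\in T'_n$, let $\beta(n,t)$ be any brood of $t$ born after time $n$. Then
\begin{equation*}
\sum_{t\in T_n'}z_n(t)e_{\beta(n,t)}\longrightarrow z\qquad(n\to\infty).
\end{equation*}
\end{lemma}

\begin{proof}
We may assume that $\norm z=1$. We first show that
\begin{equation}\label{eq:waiting}
\max_{t\in T_n}w(t)|z_n(t)|\longrightarrow0.
\end{equation}
For $t\in T_{n-1}$, the number $w(t)z_n(t)$ is a coordinate at time $n$, so only the nodes born at time $n$ need attention. At those which are not default nodes we have $|z_n|\leq2\lambda_n^n$. On $T_{n-1}$ we have $|z_{n-1}|\leq K_{n-1}\leq\lambda_n$ and $|z_n|\leq1/w\leq\lambda_n$. Since $|T_n|\leq\lambda_n$, equation \eqref{eq:flow} gives $|z_n|\leq4\lambda_n^{n+1}$ at the default nodes. As $w\leq\lambda_n^{-n-2}$ on the nodes born at time $n$, \eqref{eq:waiting} follows.

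Put $y^n=\sum_{t\in T_n'}z_n(t)\ext_n1_{\{t\}}$. Then $\norm{y^n-\ext_nz_n}\leq K_n\eta_n\leq1/n$, so $y^n\to z$. Suppose that $\beta=\beta(n,t)$ is born at time $m$. The flow $e_\beta$ equals $1_{\{t\}}$ at times $n,\dots,m-1$ and $1_\beta$ at time $m$. Hence the only non-zero coordinates of $e_\beta-\ext_n1_{\{t\}}$ are coordinates at $t$, which equal $w(t)$, and possibly one at the leader of $\beta$, which is at most $1/\lambda_m$. The sum in the statement therefore differs from $y^n$ by at most $\max_{t\in T_n}w(t)|z_n(t)|+K_n/\lambda_{n+1}$, and this tends to zero.
\end{proof}

\subsection{The operators}

Suppose that $t\in T_n$, that $s$ is born at time $n$, and that
\begin{equation*}
a(s)=a(t),\qquad|s|<|t|.
\end{equation*}
If $s\cat\sigma$ is a node, where the string $\sigma$ may be empty, then so is $t\cat\sigma$. This correspondence matches the broods born after time $n$, together with their leaders and default nodes. For $x\in E$ we may therefore define a flow $y=\Phi_{s,t}x$ as follows. For $m\geq n$ put
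\begin{equation*}
y_m(s\cat\sigma)=x_m(t\cat\sigma)\qquad(s\cat\sigma\in T_m),
\end{equation*}
and let $y_m$ vanish on the other nodes. For $m<n$ define $y_m$ by \eqref{eq:flow}.

\begin{lemma}\label{lmm:rankone}
The map $\Phi_{s,t}$ is a real operator on $E$, and
\begin{equation*}
\norm{\Phi_{s,t}x-x_n(t)e_s}\leq\norm x/\lambda_n\qquad(x\in E).
\end{equation*}
\end{lemma}

\begin{proof}
The flows $y$ and $x_n(t)e_s$ agree up to time $n$, and the later coordinates of $e_s$ vanish. After time $n$, each coordinate of $y$ at $s\cat\sigma$ is a multiple of the corresponding coordinate of $x$ at $t\cat\sigma$, and all its other coordinates vanish. It suffices to show that the factors are at most $1/\lambda_n$.

If $\sigma$ is non-empty, then both nodes are born at the same time $j>n$, and the factor is $\lambda_j^{|s|-|t|}$. If $\sigma$ is empty, the factor is $w(s)/w(t)$. This equals $\lambda_n^{|s|-|t|}$ when $t$ is born at time $n$, and it is at most $\lambda_n^{-n-2}\lambda_n$ when $t$ is born earlier.
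\end{proof}

Let $\mathcal T$ be the set of all the operators $\Phi_{s,t}$. For $r\in\Sub(G)$, let $T(r)$ be the set of nodes $t$ such that $B(a(t))$ meets $r$.

For $V\in\Lat\mathcal T$, let $H_k(V)$ be the set of symbols of those nodes of length at least $k$ which are heavy for some $x\in V$. By Lemma~\ref{lmm:heavy}(ii), each $H_k(V)$ is self-supporting. By the same lemma, \ref{R2} and downward induction on the length, $T(r(H_k(V)))$ also contains the shorter nodes which are heavy for a member of $V$. Hence
\begin{equation*}
r_V=r(H_k(V))
\end{equation*}
does not depend on $k$.

\begin{lemma}\label{lmm:generate}
Let $V\in\Lat\mathcal T$ and $u\in T(r_V)$. For all sufficiently large $m$, the node $u$ has a brood $\beta$, born at time $m$, with $\dist(e_\beta,V)\leq1/m$.
\end{lemma}

\begin{proof}
Let $k=|u|+2$. By Lemma~\ref{lmm:support}, $a(u)\vdash F$ for some $F\subseteq H_k(V)$. Thus there are finitely many pairs $(x,t)$, where $x\in V$ has norm one, $|t|\geq k$ and $t$ is heavy for $x$ at some time, such that $F$ is the set of their symbols $a(t)$.

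Let $m$ exceed all these times and the time of birth of $u$. Use Lemma~\ref{lmm:heavy}(i) to advance each pair, one unit of time after another, until time $m$. At each step we either keep $(x,t)$ or replace it by the pairs $(x,s)$ with $s$ in a brood of $t$. We arrive at finitely many pairs $(x,t)$ with $t\in T_m$, $|t|\geq k$ and $|x_m(t)|>\theta_m$. By \ref{R3}, the set $F'\subseteq\Sigma_m$ of their symbols satisfies $a(u)\vdash F'$.

Consequently $\beta=\{u\cat(m,F',b):b\in F'\}$ is a brood. For $s\in\beta$, choose one of the pairs $(x,t)$ with $a(t)=a(s)$. Since $|s|<k\leq|t|$, the operator $\Phi_{s,t}$ is defined, and Lemma~\ref{lmm:rankone} gives
\begin{equation*}
\dist(e_s,V)\leq\Bigl\lVert e_s-\frac{\Phi_{s,t}x}{x_m(t)}\Bigr\rVert\leq\frac1{\lambda_m\theta_m}\leq\frac1{m|T_m|}.
\end{equation*}
Now sum over $s\in\beta$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:lat}]
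Let $V\in\Lat\mathcal T$ and put $T_n'=T_n\cap T(r_V)$. For $t\in T_n'$, Lemma~\ref{lmm:generate} provides a brood $\beta(n,t)$ of $t$, born after time $n$, and a vector $v_{n,t}\in V$ within $1/(nK_n)$ of $e_{\beta(n,t)}$. Define
\begin{equation*}
Q_nz=\sum_{t\in T_n'}z_n(t)v_{n,t}\qquad(z\in E).
\end{equation*}
By Lemma~\ref{lmm:reroute}, $Q_nz\to z$ whenever all nodes which are heavy for $z$ lie in $T(r_V)$. This applies to every $z\in V$, which proves the second assertion. Since $Q_n$ takes values in $V$, it also shows that
\begin{equation*}
V=\{z\in E:\text{every node which is heavy for $z$ lies in }T(r_V)\}.
\end{equation*}
It follows that $V\subseteq V'$ if and only if $r_V\subseteq r_{V'}$.

It remains to show that every $r\in\Sub(G)$ has the form $r_V$. Let $V_0$ be the space of those $x\in E$ for which $x_m$ is supported in $T(r)$ for all large $m$, and let $V$ be its closure. The operators $\Phi_{s,t}$ preserve symbols, so $V\in\Lat\mathcal T$. By Lemma~\ref{lmm:heavy}(i), \ref{R2} and backward induction on time, every node which is heavy for a member of $V_0$ lies in $T(r)$. Heaviness is an open condition on $x$, so the same is true for $V$. Hence $r_V\subseteq r$.

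Conversely, let $g\in r\setminus G_0$. By \ref{R1}, there are symbols $a_j$ with $g\in B(a_j)$, $a_j\vdash\{a_{j+1}\}$ and $\rho_{a_j}\to0$. Choose $n_1<n_2<\cdots$ with $a_j\in\Sigma_{n_j}$, and put $t_1=(n_1,a_1)$ and $t_{j+1}=t_j\cat(n_{j+1},\{a_{j+1}\},a_{j+1})$. Let $x_m=0$ for $m<n_1$, and let $x_m=1_{\{t_j\}}$ for $n_j\leq m<n_{j+1}$. This is a flow whose coordinates from time $n_j$ onwards are at most $1/\lambda_{n_j}$. Thus $x\in V_0$, and every $t_j$ is heavy for $x$. So the closed set $r_V$ meets every $B(a_j)$, and $g\in r_V$. As $G_0\subseteq r_V$, we conclude that $r_V=r$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:lat}]
(a)$\Rightarrow$(c). Enumerate the operators from Proposition~\ref{prop:lat} as $(\Phi_j)_{j\geq1}$, rescaled to have norm at most one. On $c_0(E)\cong c_0$ define
\begin{equation*}
D(y_j)_j=(2^{-j}y_j)_j,\qquad W(y_j)_j=(y_{j-1}+\Phi_jy_j+y_{j+1})_j,
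\end{equation*}
where $y_0=0$. The projections onto the summands are norm limits of polynomials in $D$. Hence a closed subspace invariant under $D$ is a $c_0$-sum of closed subspaces $V_j\subseteq E$. It is invariant under $W$ exactly when all the $V_j$ equal one member of $\Lat\mathcal T$.

The implication (c)$\Rightarrow$(b) is trivial.

(b)$\Rightarrow$(a). Bounded sets of operators on a separable space are separable and metrisable in the strong operator topology, so we may suppose that $\mathcal T$ is countable. Take for $G$ the Banach space itself. Its operations are the constant $0$, addition, multiplication by the scalars in a countable dense set, and the members of $\mathcal T$.
\end{proof}

\section{Quotient algebras and operator ideals}\label{sec:quotient}

Call a subalgebra of $\mathscr B(c_0)$ \emph{admissible} if it is separable, contains the identity and is the closed linear span of a set of real operators.

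\subsection{From invariant subspaces to ideals}

The invariant subspaces of $\mathcal T$ are among the ideals of a triangular algebra. We remove all other proper ideals by passing to an inductive limit.

\begin{proposition}\label{prop:algebra}
Let $\mathcal T$ be as in Proposition~\ref{prop:lat}. There is an admissible algebra $\mathscr C$ whose proper closed ideals form a lattice isomorphic to $\Lat\mathcal T$.
\end{proposition}

\begin{proof}
Write $E\oplus_\infty\K=c_0(I)$, and let $\mathscr R$ be the algebra of operators
\begin{equation*}
a=\begin{pmatrix}R&x\\0&\mu\end{pmatrix},
\end{equation*}
where $R$ lies in the closed unital algebra generated by $\mathcal T$, $x\in E$ and $\mu\in\K$. Let $\delta(a)$ be obtained from $a$ by replacing $x$ with $0$. Then $\delta$ is a unital homomorphism, and we identify its kernel with $E$. The closed ideals of $\mathscr R$ contained in $E$ are the members of $\Lat\mathcal T$.

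\smallskip
\emph{Step 1: the algebra.} Let $Z=\N\sqcup I$, and let $p$ be the projection of $c_0(Z)$ onto $c_0(\N)$. We regard $\delta(a)$ as an operator on $c_0(Z)$ which vanishes on $c_0(\N)$. Let $\Omega$ be the countable set of sequences in $Z$ which are eventually equal to $1\in\N$. Identify $Z^m$ with the set of sequences which equal $1$ after the $m$th place.

For each $m\geq0$ fix a bijection $Z^{m+1}\to\N$. For $\omega\in Z^m$ it induces an isometry $U_{m,\omega}$ of $c_0(Z^{m+1})$ onto $c_0(\{\omega\}\times\N)$. Let $U'_{m,\omega}$ be the operator with the transposed matrix. By closing off in countably many steps, choose admissible algebras $\mathscr D_m\subseteq\mathscr B(c_0(Z^m))$ such that:
\begin{itemize}
\item $\mathscr D_{m+1}$ contains all the $U_{m,\omega}$ and $U'_{m,\omega}$;
\item $\mathscr D_{m+1}$ contains $b\otimes p$ and $b\otimes\delta(a)$ for all $b\in\mathscr D_m$ and $a\in\mathscr R$;
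\item the compression to $c_0(Z^m)$ of every member of $\mathscr D_{m+1}$ lies in $\mathscr D_m$.
\end{itemize}
Let $\mathscr C_m$ be the closure of $\mathscr R\otimes\mathscr D_m$ in $\mathscr B(c_0(I\times Z^m))$, and put
\begin{equation}\label{eq:connecting}
\phi_m(a\otimes b)=a\otimes b\otimes p+1\otimes b\otimes\delta(a).
\end{equation}
Up to a permutation of the coordinates, $\phi_m(T)$ is a direct sum of copies of $T$ and of copies of $T$ with its upper right corner deleted. Hence $\phi_m$ extends to an isometric unital homomorphism $\mathscr C_m\to\mathscr C_{m+1}$. Moreover, $\phi_m(T)$ restricts to $T$ on $c_0(I\times Z^m)$. We may therefore regard the $\mathscr C_m$ as an increasing sequence of subalgebras of $\mathscr B(c_0(I\times\Omega))$. The closure $\mathscr C$ of their union is admissible.

Every $T\in\mathscr C$ is an $\Omega\times\Omega$ block matrix with \emph{entries} $T_{\omega\omega'}\in\mathscr R$. Its compression $T^{[m]}$ to $c_0(I\times Z^m)$ is an element of $\mathscr C_m$, and $T^{[m]}\to T$ in $\mathscr C$. Indeed, these statements hold on $\bigcup_m\mathscr C_m$, and the maps involved are contractive.

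For $V\in\Lat\mathcal T$, let $\mathscr J_V$ be the closure of $\bigcup_mV\otimes\mathscr D_m$. By \eqref{eq:connecting}, the union is increasing. Thus $\mathscr J_V$ is a closed ideal, and the set of entries of its members is exactly $V$. In particular $\mathscr J_V$ is proper, and $V\mapsto\mathscr J_V$ is an order embedding. We must show that every proper closed ideal $\mathscr J$ has this form.

\smallskip
\emph{Step 2: the subspace associated with $\mathscr J$.} For $a\in\mathscr R$ write $a^{(m)}=a\otimes1\in\mathscr C_m$. If $T\in\mathscr C_m$ and $\omega,\omega'\in Z^m$, then
\begin{equation*}
(1\otimes U'_{m,\omega})\,\phi_m(T)\,(1\otimes U_{m,\omega'})=(T_{\omega\omega'})^{(m+1)}.
\end{equation*}
By approximation, it follows that
\begin{equation}\label{eq:entries}
\limsup_{m\to\infty}\dist\bigl((T_{\omega\omega'})^{(m)},\mathscr J\bigr)\leq\dist(T,\mathscr J)\qquad(T\in\mathscr C,\ \omega,\omega'\in\Omega).
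\end{equation}
Let $V=\{a\in\mathscr R:\dist(a^{(m)},\mathscr J)\to0\}$. This is a closed ideal of $\mathscr R$, and by \eqref{eq:entries} it contains all entries of members of $\mathscr J$.

Let $a\in V$, and let $\gamma$ be a scalar matrix entry of $\delta(a)$. By \eqref{eq:connecting}, $\gamma1$ is an entry of $a^{(m)}$ for every $m$. So \eqref{eq:entries} gives $|\gamma|\dist(1,\mathscr J)\leq\dist(a^{(m)},\mathscr J)\to0$, and $\gamma=0$. Hence $V\subseteq E$, that is, $V\in\Lat\mathcal T$.

\smallskip
\emph{Step 3: $\mathscr J=\mathscr J_V$.} For $x\in V$ we have $x^{(m)}=x^{(m+1)}(1\otimes1\otimes p)$. The null sequence $\dist(x^{(m)},\mathscr J)$ is therefore non-decreasing, so it vanishes. Thus $\mathscr J_V\subseteq\mathscr J$.

Conversely, let $T\in\mathscr J$. The entries of $T^{[m]}$ lie in $V$, so $T^{[m]}$ is supported in the upper right corner. It is therefore a column $(b_i)_i$ of elements of $\mathscr D_m$, indexed by the coordinates of $E$, with $\norm{b_i}\to0$. Identify such a column, isometrically, with the compact operator $\mathscr D_m^*\to E$, $\psi\mapsto(\psi(b_i))_i$.

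If $(\nu_i)\in\ell_1$ annihilates $V$, then all matrix entries of $\sum_i\nu_ib_i$ vanish. Hence this compact operator takes values in $V$. The operators $Q_n$ of Proposition~\ref{prop:lat} converge to the identity uniformly on compact subsets of $V$, so $Q_nT^{[m]}\to T^{[m]}$ in norm. Since $Q_nT^{[m]}\in V\otimes\mathscr D_m$, we obtain $T^{[m]}\in\mathscr J_V$, and finally $T\in\mathscr J_V$.
\end{proof}

\subsection{Realising the algebra}

The algebra $\mathscr C$ is not among those treated in \cite{acuaviva}, so we need the following tool.

\begin{proposition}\label{prop:realise}
For every admissible algebra $\mathscr C\subseteq\mathscr B(c_0)$ there is an uncountable almost disjoint family $\mathcal A$ such that $\mathscr B(\CA)/\mathscr X(\CA)\cong\mathscr C$.
\end{proposition}

Fix a sequence $(a_j)_{j\geq1}$ which is dense among the real members of $\mathscr C$ of norm at most $1/3$. We write $a(v,w)$, $v,w\in\N$, for the entries of a matrix $a$.

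Let $S$ be the tree of finite sequences $s=(s_1,\dots,s_n)$, $n\geq0$, with
\begin{equation*}
s_m\in\{0,1\}\times\{1,\dots,m\}\times\{+,-\}\times\{1,\dots,m\}.
\end{equation*}
Define operators $R_j$ on $\ell_\infty(S)$ as follows. For $s$ of length $n-1$, put
\begin{equation*}
(R_jh)(s)=\frac1n\sum_{i=0}^1\sum_{l=1}^n\Bigl(h\bigl(s\cat(i,j,+,l)\bigr)-h\bigl(s\cat(i,j,-,l)\bigr)\Bigr)
\end{equation*}
if $j\leq n$, and $(R_jh)(s)=0$ otherwise. Then $\norm{R_j}\leq4$, and $R_j$ leaves $c_0(S)$ invariant.

For $\xi\in2^\N$, let $S_\xi$ consist of those $s\in S$ whose first components form an initial segment of $\xi$. These sets are almost disjoint.

\begin{definition}
Let $F\subseteq2^\N$ be finite. A \emph{labelling over $F$} is a partial function $f$ from $\bigcup_{\xi\in F}S_\xi$ to $\N$ such that every fibre $f_v=f^{-1}(v)$ is infinite and
\begin{equation}\label{eq:labelling}
R_j1_{f_w}-\sum_va_j(v,w)1_{f_v}\in c_0(S)\qquad(j,w\in\N).
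\end{equation}
Let $M=(\mu_s)_{s\in S}$ be a bounded family in $\ell_1(S)$. We say that $f$ \emph{rejects} $M$ if $\lim_{s\in f_v}\mu_s(f_w)$ fails to exist for some $v,w$.
\end{definition}

A labelling remains one when finitely many points are deleted from its domain. After such a deletion, labellings over disjoint sets have disjoint domains, and their union is again a labelling.

We shall use the following \emph{random labellings} over $\{\xi\}$. Fix $\tau\in[1,2]$ and put $a_j^\pm=(\tau|a_j|\pm a_j)/2$, where the modulus is taken entrywise. These matrices are non-negative, with row sums at most $1/2$. Fix also pairwise incomparable points $s^k\in S_\xi$ of strictly increasing length, positive integers $N_k\to\infty$, and a sequence $(v_k)$ which takes every value in $\N$ infinitely often.

Give $s^k$ the label $v_k$ and continue recursively. Suppose that $s$ extends $s^k$, has length $n-1$ and has label $v$. For each $j\leq n$ and each sign, consider the $n$ points $s\cat(\xi_n,j,\pm,l)$. For every $w$, give the label $w$ to exactly $\lfloor na_j^\pm(v,w)\rfloor$ of them, choosing the assignment uniformly at random and independently of all other choices. We make one exception: these points receive no labels if $j>N_k$ and $|s|<|s^k|+N_k$. All remaining points are unlabelled.

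Every outcome is a labelling. Indeed, for fixed $j$ the exception concerns only finitely many points $s$. At every other point of length $n-1\geq j-1$, the function in \eqref{eq:labelling} has modulus at most $1/n$. Here we use that an unlabelled point has at most one labelled immediate successor. In particular, labellings exist over every singleton.

\begin{lemma}\label{lmm:rigid}
Let $M=(\mu_s)$ be a bounded family in $\ell_1(S)$, and let $\Xi\subseteq2^\N$ be countable. Suppose that no labelling over a set disjoint from $\Xi$ rejects $M$, and that $\lim_{s\in S_\xi}\mu_s(\{z\})=0$ for all $\xi\notin\Xi$ and $z\in S$. Then, after enlarging $\Xi$ by a countable set, there is $b\in\mathscr C$ such that
\begin{equation*}
\lim_{s\in f_v}\mu_s(f_w)=b(v,w),\qquad\lim_{s\in f_v}\mu_s(g_w)=0\qquad(v,w\in\N)
\end{equation*}
whenever $f$ and $g$ are labellings over disjoint finite subsets of $2^\N\setminus\Xi$.
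\end{lemma}

\begin{proof}
All labellings below are over sets disjoint from $\Xi$. Write $[f,g]$ for the matrix with entries $\lim_{s\in f_v}\mu_s(g_w)$, when these exist. By the second hypothesis, finite deletions do not affect it.

Let $f,g,h$ be labellings over pairwise disjoint sets. None of $f$, $g$ and $f\cup g$ rejects $M$. Hence $[f,g]$ and $[g,f]$ exist, and
\begin{equation}\label{eq:balance}
[f,f]+[f,g]=[g,f]+[g,g].
\end{equation}
The same reasoning applied to $f\cup g\cup h$ then gives $[f,h]=[g,h]$. Thus $[f,h]$ depends only on $h$; denote it by $C(h)$. For labellings $h_1,\dots,h_l$ over pairwise disjoint sets we have $\sum_i|C(h_i)(v,w)|\leq\sup_s\norm{\mu_s}$. Consequently, a maximal disjoint family of finite sets carrying a labelling $h$ with $C(h)\neq0$ is countable. Add its union to $\Xi$. Now $C$ vanishes, and by \eqref{eq:balance} the matrix $b=[f,f]$ does not depend on $f$.

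It remains to prove that $b\in\mathscr C$. Fix $\xi\notin\Xi$ and points $s^k\in S_\xi$ as above. The \emph{word} of an extension of $s^k$ is the sequence of pairs $(j,\pm)$ occurring in its additional terms. For a word $\omega$, possibly empty, let $c^k_\omega$ be the $\mu_{s^k}$-measure of the set of extensions of $s^k$ in $S_\xi$ with word $\omega$. After passing to a subsequence, $c^k_\omega\to c_\omega$ for all $\omega$, and $\sum_\omega|c_\omega|<\infty$.

Fix $\tau\in[1,2]$ and $\varepsilon>0$. By Rosenthal's lemma \cite[Chapter VII]{diestel}, we can pass to a further subsequence such that, for every $k$, the extensions of the points $s^l$ with $l\neq k$ have total $|\mu_{s^k}|$-measure less than $\varepsilon$. Let $W(N)$ be the finite set of words of length at most $N$ whose indices are at most $N$. Choose $N_k\to\infty$ so slowly that $\sum_{\omega\in W(N_k)}|c^k_\omega-c_\omega|\to0$, and let $f$ be a random labelling with these data.

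Fix $v,w$. Let $a^\omega$ be the product of the matrices $a_j^\pm$ along $\omega$. Let $p_k(\omega)$ be the probability that a given extension of $s^k$ in $S_\xi$ with word $\omega$ receives the label $w$, taken to be zero if there is no such extension. Then $p_k(\omega)\leq a^\omega(v_k,w)\leq2^{-|\omega|}$, and the exception ensures that $p_k(\omega)\leq2^{-N_k}$ for $\omega\notin W(N_k)$. As $k\to\infty$ with $v_k=v$, we have $p_k(\omega)\to a^\omega(v,w)$ for each $\omega$, and hence
\begin{equation*}
\sum_\omega c^k_\omega p_k(\omega)\longrightarrow\sum_\omega c_\omega a^\omega(v,w).
\end{equation*}
The left-hand side is within $\varepsilon$ of the expectation of $\mu_{s^k}(f_w)$. For every outcome we have $s^k\in f_v$, so $\mu_{s^k}(f_w)\to b(v,w)$. By bounded convergence, and since $\varepsilon$ was arbitrary,
\begin{equation*}
b(v,w)=\sum_\omega c_\omega a^\omega(v,w)\qquad(1\leq\tau\leq2).
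\end{equation*}
The coefficients $c_\omega$ do not depend on $\tau$, and $\norm{a_j^\pm}\leq1/2$ for all complex $\tau$ with $|\tau|\leq2$. The right-hand side is therefore analytic on the disc $|\tau|<2$, and the identity persists at $\tau=0$. There $a_j^\pm=\pm a_j/2\in\mathscr C$, so $b\in\mathscr C$.
\end{proof}

The next lemma plays the role of the dichotomy in \cite[Lemma 35]{kl}.

\begin{lemma}\label{lmm:dichotomy}
Let $M$ be a bounded family in $\ell_1(S)$, and let $\mathcal G$ be the collection of finite sets over which some labelling rejects $M$. Either a countable set meets every member of $\mathcal G$, or $\mathcal G$ has $\mathfrak c$ pairwise disjoint members.
\end{lemma}

\begin{proof}
Being a labelling over $\{\xi_1,\dots,\xi_l\}$ which rejects $M$ is a Borel condition on $(\xi_1,\dots,\xi_l,f)$. Hence the set $\mathcal G_l$ of $l$-tuples which enumerate members of $\mathcal G$ is analytic. If the first alternative fails, then for some $l$ no countable set meets every tuple in $\mathcal G_l$. Let $\pi\colon\N^\N\to\mathcal G_l$ be a continuous surjection.

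Remove from $\N^\N$ each basic open set $O$ for which a countable set meets every tuple in $\pi(O)$. The remainder $Y$ is closed and non-empty, and none of its non-empty relatively open subsets has this property. Thus $Y$ has no isolated points, and the pairs $(y,y')$ for which $\pi(y)$ and $\pi(y')$ are disjoint form a dense open subset of $Y^2$. The Kuratowski--Mycielski theorem \cite[Theorem 19.1]{kechris} gives a Cantor set in $Y$ all of whose pairs of distinct points lie in this subset.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:realise}]
There are $\mathfrak c$ bounded families in $\ell_1(S)$ indexed by $S$. List those which satisfy the second alternative of Lemma~\ref{lmm:dichotomy}, if there are any, as $(M_\alpha)_{\alpha<\mathfrak c}$, repeating each of them $\mathfrak c$ times. Recursively choose pairwise disjoint finite sets $F_\alpha$ and labellings over $F_\alpha$ which reject $M_\alpha$. Choose also a labelling over $\{\xi\}$ for each $\xi\notin\bigcup_\alpha F_\alpha$. Let $\mathcal F$ be the resulting uncountable set of labellings, and put
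\begin{equation*}
\mathcal A=\{f_v:f\in\mathcal F,\ v\in\N\},\qquad X=\CA\subseteq\ell_\infty(S).
\end{equation*}
The family $\mathcal A$ is almost disjoint, and $X/c_0(S)=c_0(\mathcal F\times\N)$.

The columns of $a_j$ lie in $c_0$. So by \eqref{eq:labelling}, $R_j$ leaves $X$ invariant and induces $1\otimes a_j$ on the quotient. Every $b\in\mathscr C$ can be written as $\sum_j\gamma_ja_j$ with $\sum_j|\gamma_j|\leq7\norm b$, and then $R_b=\sum_j\gamma_jR_j$ induces $1\otimes b$. An operator which induces zero has range in $c_0(S)$. Hence $b\mapsto R_b+\mathscr X(X)$ is a well-defined bounded homomorphism. It is injective because $\mathcal F$ is uncountable.

To prove surjectivity, let $T\in\mathscr B(X)$, and let $\mu_s$ be the restriction to $S$ of $T^*\delta_s\in\ell_1(K_{\mathcal A})$. Each $T^*\delta_s$ has countable support. So for all but countably many $A\in\mathcal A$ we have $(T1_A)(s)=\mu_s(A)$ for every $s\in S$. Members of $X$ converge along every set in $\mathcal A$, and therefore only countably many $f\in\mathcal F$ reject $M=(\mu_s)$. By construction, $M$ must satisfy the first alternative of Lemma~\ref{lmm:dichotomy}.

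For $z\in S$, the function $s\mapsto\mu_s(\{z\})$ equals $T1_{\{z\}}$. It lies in the closed span of $c_0(S)$ and countably many of the $1_A$, so it tends to zero along all but countably many of the sets $S_\xi$. Hence Lemma~\ref{lmm:rigid} applies. It gives $b\in\mathscr C$ and a countable set $\mathcal F_0\subseteq\mathcal F$ such that $(T-R_b)1_{g_w}$ tends to zero along $f_v$ whenever $f,g\in\mathcal F\setminus\mathcal F_0$ and $v,w\in\N$. Modulo $c_0(S)$, the range of $T-R_b$ is thus contained in the closed span of $c_0(\mathcal F_0\times\N)$ and countably many further vectors. Therefore $T-R_b\in\mathscr X(X)$.
\end{proof}

\section{Proof of Theorem \ref{th:main}}\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{th:main}]
(a)$\Rightarrow$(c). By Propositions~\ref{prop:lat} and~\ref{prop:algebra}, there is an admissible algebra $\mathscr C$ whose proper closed ideals form a copy of $L$. In particular, $\mathscr C$ is separable and has a largest proper closed ideal. By Proposition~\ref{prop:realise}, after identifying $S$ with $\N$, we have $\mathscr C\cong\mathscr B(X)/\mathscr X(X)$ for some $X=\CA$. Proposition~\ref{prop:bottom} now gives the stated lattice.

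(c)$\Rightarrow$(b). The lattice $L$ is isomorphic to the interval between $\{0\}$ and $\mathscr M/\mathscr X(X)$ in the separable algebra $\mathscr B(X)/\mathscr X(X)$.

(b)$\Rightarrow$(a). The interval between two closed ideals $\mathscr I\subseteq\mathscr J$ is isomorphic to the invariant subspace lattice of the left and right multiplications on the separable space $\mathscr J/\mathscr I$. Apply Theorem~\ref{th:lat}.
\end{proof}

\section{Applications}\label{sec:applications}

\subsection{Examples of lattices}

\begin{proof}[Proof of Corollary~\ref{cor:examples}]
In each case we exhibit a separable metric algebra.

(i) We follow \cite{bf}. Let $G$ be the set of compact elements, with the discrete metric. The operations are the constant $0$, the join and, for each pair $b\leq a$ in $G$, the map which sends $a$ to $b$ and fixes all other points. The subalgebras are the ideals of the join-semilattice $G$, and these form a copy of the given lattice.

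(ii) Let $G$ be the given set, with the constant $\min G$ and the operations $g\mapsto\min\{g,q\}$ for $q$ in a countable dense subset of $G$. The closed subalgebras are the sets $G\cap(-\infty,g]$, $g\in G$.

(iii) Use a compatible complete metric and no operations.

(iv) Use a compatible complete metric, the identity element, the product and the inverse. These operations are locally uniformly continuous by local compactness.

(v) Use the linear operations from the proof of Theorem~\ref{th:lat}. For ideals or left ideals, add the appropriate multiplications by the members of a countable dense set. For subalgebras, add the product.
\end{proof}

\subsection{Ideal counts and maximal ideals}

We can now answer \cite[Question 1.11]{acuaviva}.

\begin{corollary}\label{cor:count}
For every $n\geq1$ there is an almost disjoint family $\mathcal A$ such that $\mathscr B(\CA)$ has exactly $n$ non-trivial closed ideals, and these form a chain.
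\end{corollary}

\begin{proof}
For $n=1$ take $\mathcal A=\emptyset$, and for $n=2$ take the family of \cite{kl}. For $n\geq3$ apply Corollary~\ref{cor:examples} to a chain with $n-1$ elements.
\end{proof}

Write $L^+$ for the lattice $L$ with a new greatest element adjoined.

\begin{corollary}
Let $L_1,\dots,L_k$ satisfy the conditions of Theorem~\ref{th:main}. There is an almost disjoint family $\mathcal A$ such that $\mathscr B(\CA)$ has exactly $k$ maximal ideals, and its closed ideals other than $\{0\}$ and $\mathscr K(\CA)$ form a copy of $L_1^+\times\dots\times L_k^+$.
\end{corollary}

\begin{proof}
The direct sum of the $k$ algebras given by Proposition~\ref{prop:algebra} is admissible, and its closed ideals are the direct sums of closed ideals. Apply Propositions~\ref{prop:realise} and~\ref{prop:bottom}.
\end{proof}

Theorem~\ref{th:main} is a complete classification when the quotient by $\mathscr X$ is separable and there is a single maximal ideal. We do not classify the lattices which arise without these two assumptions. We also do not know whether local uniform continuity, which enters through Lemmas~\ref{lmm:lipschitz} and~\ref{lmm:support}, can be weakened to continuity. The following is a test case.

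\begin{question}
Does the lattice of closed subgroups of the group of all permutations of $\N$, with the topology of pointwise convergence, satisfy the conditions of Theorem~\ref{th:main}?
\end{question}

\end{document}
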